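# Exact transmission spectrum and nonlinear stability of Landau-level fermions in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padhi and Ghosh used bosonization to predict a cubic, bistable transmission law for fermions filling synthetic Landau levels in a pumped cavity. The dynamical stability problem, which involves infinitely many excitons, was left open. We keep their mean-field description of the light, remove the bosonization, and obtain the spectrum for any filling, wave number and photon number. We then classify its branches under the full nonlinear dynamics. Borderline points aside, a steady state is stable if and only if the transmission rises with the pump and the pump lies to the red of the shifted cavity resonance. Stability follows from an explicit Lyapunov function, valid at any cavity linewidth and also for interacting atoms. We also give a necessary and sufficient condition for bistability, and a closed form of the spectrum in a strong synthetic field.

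---

Light in a high-finesse cavity both moves an ultracold gas and records its motion [1]. For fermions, this feedback was predicted to cause optical bistability [2,3], and the resulting Kerr nonlinearity has been used to measure the density response of a strongly interacting gas [4]. Padhi and Ghosh [5] added a synthetic magnetic field. By bosonizing the excitations of filled Landau levels, they obtained a cubic transmission law with Shubnikov–de Haas oscillations. They left open the regime where the standing wave reorganizes the gas. They could apply the Routh–Hurwitz test only to a single exciton, because the full stability matrix is infinite.

Later stability analyses of such systems have been linear. Aldana, Bruder and Nunnenkamp [6] treated one mechanical mode and found that part of the upper branch is unstable. For transversely pumped fermions, Marijanović *et al.* [7] expressed the growth rate of density order through the dynamical susceptibility. Tolle *et al.* [8] derived a criterion with the atoms following the field adiabatically. These results do not show that a gas with infinitely many undamped modes stays near its steady state. Optical damping vanishes for high excitons and for dark modes, so the linear spectrum has no gap with which to control the nonlinear terms.

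This Letter solves both problems left in Ref. [5]. Conservation of the guiding centre, familiar from modulated electron gases [9], gives the spectrum at any lattice depth. An exact Lyapunov function then controls the nonlinear dynamics for all time. To our knowledge, this function and the resulting classification are new.

We consider $N$ noninteracting fermions of mass $M$ in a plane, with cyclotron frequency $\omega_0$ and magnetic length $l_0$. With $\hbar=1$, the Hamiltonian of Ref. [5] is

$$
\hat H=\int d^2r\,\hat\Psi^\dagger\Big[\frac{\boldsymbol\Pi^2}{2M}+U_0\cos^2(Kx)\,\hat a^\dagger\hat a\Big]\hat\Psi+\Delta_c\hat a^\dagger\hat a-i\eta(\hat a-\hat a^\dagger).\tag{1}
$$

The pump rate is $\eta>0$ and the cavity field decays at rate $\kappa>0$. As in the derivation of the spectrum in Ref. [5], we replace $\hat a$ by an amplitude $\alpha$ and drop the photon noise. This is our only approximation. Such descriptions become exact for large $N$ at fixed times [10], with noise entering at the next order in $1/N$ [11].

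Put $n=|\alpha|^2$, $g=U_0/2\neq0$ and $\Delta=\Delta_c+gN$. We work in the Landau gauge with the $y$ direction periodic. Each of the $N_\phi$ guiding centres $X_m$ is conserved and carries the Hamiltonian

$$
h_m(V)=\omega_0b^\dagger b+Vc_m,\qquad c_m=\cos\!\big[\theta_m+\sqrt\xi\,(b+b^\dagger)\big],\tag{2}
$$

where $V=gn$, $\theta_m=2KX_m$ and $\xi=2K^2l_0^2$. The one-body density matrices $\rho_m$ and the field obey

$$
i\dot\rho_m=[h_m(gn),\rho_m],\qquad \dot\alpha=\eta-(\kappa+i\Delta+ig\Theta)\alpha,\qquad \Theta=\sum_m\operatorname{tr}c_m\rho_m .\tag{3}
$$

The levels $E_{mj}(V)$ of $h_m$ never cross. A slowly raised pump therefore preserves the occupations $f_{m0}\ge f_{m1}\ge\cdots$ of the eigenstates $|mj\rangle$. We allow any such occupations with finitely many nonzero terms. This covers integer and fractional filling, and also ideal bosons in the lowest level.

Define $\mathcal E(V)=\sum_{m,j}f_{mj}E_{mj}(V)$. The steady states with these occupations, and hence the transmission spectrum, are given exactly by

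$$
\eta^2=P(n)\equiv n\,[\kappa^2+\delta(n)^2],\qquad \delta(n)=\Delta+g\,\mathcal E'(gn).\tag{4}
$$

Here $\delta$ is the detuning of the shifted cavity, and $\delta>0$ means a red pump. The slope of the spectrum is

$$
P'(n)=\kappa^2+\delta^2-2\delta g^2n\,\chi(0),\tag{5}
$$

where

$$
\chi(s)=2\sum_m\sum_{j<k}(f_{mj}-f_{mk})\,|\langle mj|c_m|mk\rangle|^2\,\frac{E_{mk}-E_{mj}}{s^2+(E_{mk}-E_{mj})^2}\tag{6}
$$

is evaluated at $V=gn$. The static response is $\chi(0)=-\mathcal E''>0$.

To discuss stability, fix a steady state with amplitude $\alpha_0$ and photon number $n_0$. We perturb it to any state with the same $N$ and finitely many orbitals of finite energy. The eigenvalues $\tilde f_{m0}\ge\tilde f_{m1}\ge\cdots$ of the perturbed $\rho_m$ are constants of motion. Let $\tilde{\mathcal E}$ be the function $\mathcal E$ built from them. The excitation energy

$$
W=\sum_m\operatorname{tr}h_m(gn)\rho_m-\tilde{\mathcal E}(gn)\tag{7}
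$$

is nonnegative, because decreasing occupations minimize the energy at fixed eigenvalues [12]. We measure the perturbation by

$$
\epsilon=\Big|\frac{\alpha(0)}{\alpha_0}-1\Big|+\frac1N\sum_{m,j}|\tilde f_{mj}-f_{mj}|+\sqrt{\frac{W(0)}{N\omega_0}} .\tag{8}
$$

Our main result is the following.

**(i) Stable branches.** *Let $\delta>0$ and $P'>0$ at $n_0$. There is a constant $C$ such that, for all sufficiently small $\epsilon$ and all $t\ge0$,*

$$
\Big|\frac{\alpha(t)}{\alpha_0}-1\Big|+\sqrt{\frac{W(t)}{N\omega_0}}\le C\epsilon .\tag{9}
$$

*Moreover $\dot n(t)\to0$. For almost every $\xi$ and almost every offset and spacing of the $\theta_m$, the photon number $n(t)$ converges.*

**(ii) Unstable branches.** *Let $P'<0$ or $\delta<0$ at $n_0$. There are perturbations with arbitrarily small $\epsilon$ for which $|n(t)-n_0|$ reaches a fixed positive value in a time $O(\ln 1/\epsilon)$.*

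The constants in (i) stay uniform in the thermodynamic limit, taken at fixed filling, $gN$, $\eta^2/N$ and $V$, provided $\delta$ and $P'$ stay away from zero.

To obtain (i), write $\alpha=\sqrt n\,e^{-i\phi}$, so that $\phi$ is the phase lag of the field behind the pump. For $0<n<\eta^2/\kappa^2$ set $\phi_s(n)=\arccos(\kappa\sqrt n/\eta)$, and define

$$
\begin{aligned}
L&=W+Q+\tilde F(n),\\
Q&=2\eta\sqrt n\,\big[\sin\phi_s-\sin\phi+(\phi-\phi_s)\cos\phi_s\big],\\
\tilde F(n)&=\tilde{\mathcal E}(gn)+\Delta n-\int_0^n\sqrt{\eta^2/n'-\kappa^2}\;dn' .
\end{aligned}\tag{10}
$$

Whenever $0<\phi<\pi$, we have $Q\ge0$ and

$$
\dot L=4\kappa\eta\sqrt n\,(\phi-\phi_s)(\cos\phi-\cos\phi_s)\le-\Big(\frac{\kappa\dot n}{\eta}\Big)^2 .\tag{11}
$$

This involves no linearization and no adiabatic elimination of the cavity. For $\tilde f=f$, the nondegenerate minima of $\tilde F$ are exactly the steady states with $\delta>0$ and $P'>0$. The construction follows the energy–Casimir method [13]. In the language of control theory, it shows that the red-pumped cavity is a nonlinear negative-imaginary system [14].

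Equation (11) uses nothing about the atoms except their energy balance. For an interacting gas, let $\mathcal E(V)$ be the many-body ground-state energy and $W$ the energy above it. If $\mathcal E$ is smooth near $gn_0$, as it is for an isolated nondegenerate ground state, then (9) and $\dot n\to0$ follow in the same way.

For (ii), the infinite stability matrix reduces to a scalar equation of the type used in Ref. [7]:

$$
D(s)\equiv(s+\kappa)^2+\delta^2-2\delta g^2n_0\,\chi(s)=0 .\tag{12}
$$

A negative slope gives a real growing mode. For $\delta<0$ the slope is always positive. Nevertheless, every distinct exciton frequency in (6) then produces a pair of growing modes, at any coupling strength.

The same arguments apply to the bosonized model of Ref. [5], where $\delta=\Delta-Sn$. Its upper branch is stable only between the turning point and $n=\Delta/S$. The unstable set is therefore larger than the interval between the turning points identified there. The stable interval agrees with the one found in Ref. [6] for a single undamped mode.

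The classification also decides when the system is bistable.

**(iii) Bistability.** *For given occupations, two stable steady states coexist for some $\Delta$ and $\eta$ if and only if*

$$
g^2n\,\chi(0)>\kappa\quad\text{for some }n>0.\tag{13}
$$

*Otherwise Eq. (4) has exactly one solution for every pump.*

Two limits make Eq. (4) explicit. For both we take a large sample, so that the $\theta_m$ are equidistributed, and set $f_{mj}=f_j$.

In a shallow lattice, $\delta=\Delta-Sn+O(n^3)$ with

$$
S=\frac{U_0^2N_\phi}{4\omega_0}\sum_{j<k}\frac{f_j-f_k}{k-j}\,F_{jk}^2,\qquad F_{jk}^2=\frac{j!}{k!}\,\xi^{k-j}e^{-\xi}\big[L_j^{k-j}(\xi)\big]^2 ,\tag{14}
$$

where $L_j^{p}$ are Laguerre polynomials. The sum is the standard Landau-level polarizability [15]. For $\nu\to\infty$ filled levels at fixed $KR_\nu$, with $R_\nu=\sqrt{2\nu}\,l_0$, it gives

$$
S\to\frac{U_0^2N_\phi}{8\omega_0}\big[1-J_0^2(2KR_\nu)\big].
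$$

This is twice the coefficient of Ref. [5], which retains the excitons at $+2K$ but not those at $-2K$.

The cubic law also lets the cavity shift grow without limit, whereas the exact shift obeys $|\delta-\Delta|\le|g|N$. For the parameters of Ref. [5] this bound is $2\pi\times2$ MHz. At their detuning $\Delta=2\pi\times2.5$ MHz, the resonance $\delta=0$ on the upper branch of the cubic law is never reached.

In a strong synthetic field, $\xi\to0$ at fixed filling and fixed $\tau=2\xi|g|n/\omega_0$, the spectrum has a closed form at every lattice depth. We find $\delta=\Delta-|g|N\,B(\tau)$, with

$$
B=\frac\tau2\quad(\tau\le1),\qquad
B=\frac1\pi\Big[\sin w+\frac{\tau(\pi-w)}2-\frac{w\cos w}2\Big]\quad\Big(\tau=\frac{w}{\sin w}>1\Big),\tag{15}
$$

where $0<w<\pi$. The Kerr law is exact up to $\tau=1$. Beyond that point the atoms vacate a strip around each maximum of the potential, and $B$ saturates at 1. Since $\max_\tau\tau B'(\tau)\approx0.51$, the limiting curve can fold only when $N|U_0|\gtrsim3.9\,\kappa$. The cubic law has no such threshold.

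In summary, we have found the transmission spectrum of Landau-level fermions without bosonization and classified its branches under the nonlinear dynamics. We have not treated the borderline points $\delta=0$ and $P'=0$, or heating by photon noise. Statement (ii) holds for every finite sample. For $\delta<0$, however, we bound the growth rate uniformly in the sample size only in a shallow lattice. Whether Landau damping in a deep lattice can suppress this rate in an infinite sample remains open.

---

# Supplementary material

## I. Hamiltonian for a fixed guiding centre

Take $\boldsymbol\Pi=(p_x,\,p_y-M\omega_0x)$. The standing wave depends only on $x$, so $p_y$ is conserved. Its eigenvalues label equally spaced guiding centres $X_m=l_0^2p_y$. We substitute $x=X_m+l_0(b+b^\dagger)/\sqrt2$ and $U_0\cos^2Kx=g+g\cos2Kx$ in Eq. (1), and drop the zero-point energy. This gives Eqs. (2) and (3). Coherences between different $m$ do not enter $\Theta$.

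Each $h_m$ is a confining Schrödinger operator on the line. Its spectrum is therefore discrete and simple, and its eigenfunctions can be chosen real. Since $\|c_m\|\le1$, we have $|E_{mj}-j\omega_0|\le|V|$. Analytic perturbation theory [16] makes the eigenvalues and eigenvectors real analytic for all real $V$ and $\theta_m$. With $c_{jk}=\langle mj|c_m|mk\rangle$,

$$
E_{mj}'=c_{jj},\qquad E_{mj}''=-2\sum_{k\ne j}\frac{c_{jk}^2}{E_{mk}-E_{mj}} .\tag{I.1}
$$

At $V=0$, the matrix elements of the displacement operator give

$$
c_{jj}=e^{-\xi/2}L_j(\xi)\cos\theta_m,\qquad c_{jk}^2=F_{jk}^2\cos^2\!\big[\theta_m+(k-j)\tfrac\pi2\big]\quad(j<k).\tag{I.2}
$$

For the dynamics, write $\rho_m=\sum_j\tilde f_{mj}|\psi_{mj}\rangle\langle\psi_{mj}|$ with $i\dot\psi_{mj}=h_m\psi_{mj}$. The nonlinear terms are locally Lipschitz in $(\psi,\alpha)$. The orbitals remain orthonormal, $|\Theta|\le N$, and $d|\alpha|/dt\le\eta-\kappa|\alpha|$. Solutions therefore exist for all $t\ge0$ and depend continuously on the initial data. The atomic energy obeys

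$$
\frac d{dt}\sum_m\operatorname{tr}h_m\rho_m=g\,\Theta\,\dot n .\tag{I.3}
$$

## II. Derivation of the transmission spectrum and of the bistability condition

A stationary $\rho_m$ commutes with $h_m$, so it is diagonal in the basis $|mj\rangle$. By (I.1), $\Theta=\mathcal E'(gn)$. The field equation then gives $\alpha=\eta/(\kappa+i\delta)$, which is Eq. (4). The second formula in (I.1) gives $\chi(0)=-\mathcal E''$, and hence Eq. (5).

To see that $\chi(0)>0$, choose an occupied guiding centre and let $J$ be its last occupied level. If $\chi(0)=0$, then $c_{jk}=0$ for all $j\le J<k$. So $c_m$ has a finite-dimensional invariant subspace, and therefore an eigenvector. This is impossible for multiplication by a nonconstant analytic function. It follows that $\delta(n)$ is strictly decreasing.

We now prove (iii), using (i). Equation (5) can be written

$$
P'=(\delta-\kappa)^2+2\delta\,[\kappa-g^2n\chi(0)] .\tag{II.1}
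$$

Suppose (13) fails. Then $P'>0$ where $\delta\le0$, by Eq. (5), and $P'\ge(\delta-\kappa)^2$ where $\delta>0$. Thus $P'$ vanishes at most once, and $P$ increases strictly from $0$ to $\infty$.

Suppose instead that (13) holds at $n_*$. Choose $\Delta$ so that $\delta(n_*)=\kappa$. Then $P'(n_*)<0$. Since $P\ge\kappa^2n$, the analytic function $P$ has a first local minimum $n_+>n_*$, with $P(n_+)<P(n_*)$. By Eq. (5), $P'(n_+)=0$ forces $\delta(n_+)>0$.

Take $\eta^2$ slightly above $P(n_+)$, avoiding the finitely many critical values of $P$ on $[0,n_*]$. There is a solution just above $n_+$ with $P'>0$ and $\delta>0$. The smallest solution lies in $(0,n_*)$ and has $P'>0$ and $\delta>\kappa$. Both are stable by (i).

## III. Derivation of the Lyapunov function and of the bound (9)

With $r=\sqrt n$, the field equation becomes

$$
\dot n=2\eta r\cos\phi-2\kappa n=2\eta r(\cos\phi-\cos\phi_s),\qquad \dot\phi=\Delta+g\Theta-\frac\eta r\sin\phi .\tag{III.1}
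$$

Equation (I.3) and the identity $\sqrt{\eta^2/n-\kappa^2}=(\eta/r)\sin\phi_s$ give

$$
\frac d{dt}(W+\tilde F)=\Big(\Delta+g\Theta-\frac\eta r\sin\phi_s\Big)\dot n .\tag{III.2}
$$

Because $\eta\cos\phi_s=\kappa r$, we can write $Q=2\eta r(\sin\phi_s-\sin\phi)+2\kappa n(\phi-\phi_s)$. The derivative of this expression with respect to $\phi_s$ vanishes, and its derivative with respect to $\phi$ is $-\dot n$. Hence

$$
\dot Q=\Big[\frac\eta r(\sin\phi_s-\sin\phi)+2\kappa(\phi-\phi_s)-\dot\phi\Big]\dot n .\tag{III.3}
$$

Adding (III.2) and (III.3), and using (III.1), leaves

$$
\dot L=2\kappa(\phi-\phi_s)\,\dot n .
$$

This is the equality in (11). On $[0,\pi]$ the cosine is decreasing and has Lipschitz constant 1, so

$$
(\phi-\phi_s)(\cos\phi-\cos\phi_s)\le-(\cos\phi-\cos\phi_s)^2 .
$$

Therefore $\dot L\le-\kappa\dot n^2/(\eta r)$. The inequality in (11) follows from $r<\eta/\kappa$. Finally, $Q\ge0$ because the sine is concave on $[0,\pi]$.

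Let $F$ denote $\tilde F$ for the unperturbed occupations, so that $F'=\delta(n)-\sqrt{\eta^2/n-\kappa^2}$. At a steady state with $\delta>0$ we have $n_0<\eta^2/\kappa^2$ and $\phi_0=\phi_s(n_0)\in(0,\pi/2)$. Also,

$$
F'(n_0)=0,\qquad F''(n_0)=-g^2\chi(0)+\frac{\kappa^2+\delta^2}{2n_0\delta}=\frac{P'(n_0)}{2n_0\delta}.\tag{III.4}
$$

Assume $P'(n_0)>0$ and put $\zeta=n/n_0-1$. Choose a small closed rectangle around $(n_0,\phi_0)$ in which $F''>0$, $0<n<\eta^2/\kappa^2$ and $0<\phi<\pi$. There, Taylor's theorem gives constants $c_1,c_2>0$ with

$$
c_1N\big[\zeta^2+(\phi-\phi_s)^2\big]\le Q+F(n)-F(n_0)\le c_2N\big[\zeta^2+(\phi-\phi_s)^2\big].\tag{III.5}
$$

Since $|E_{mj}'|\le1$, changing the occupations costs at most

$$
\big|\tilde F(n)-\tilde F(n_0)-F(n)+F(n_0)\big|\le|g|n_0N\epsilon\,|\zeta| .\tag{III.6}
$$

It follows that $L(0)-\tilde F(n_0)\le c_3N\epsilon^2$. While the field remains in the rectangle, $L$ does not increase, so

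$$
\frac WN+c_1\big[\zeta^2+(\phi-\phi_s)^2\big]-|g|n_0\epsilon|\zeta|\le c_3\epsilon^2 .\tag{III.7}
$$

Thus $|\zeta|$, $|\phi-\phi_s|$ and $\sqrt{W/N}$ are all $O(\epsilon)$. For small $\epsilon$ the field can never reach the boundary of the rectangle. This proves (9).

Integrating (11) gives $\int_0^\infty\dot n^2dt<\infty$. The function $\dot n=2\eta\operatorname{Re}\alpha-2\kappa|\alpha|^2$ is uniformly continuous, because $\alpha$ and $\dot\alpha$ are bounded. Hence $\dot n\to0$.

In the variables $n/N$ and $L/N$, the atoms affect the rectangle and the constants only through $\delta$, $P'$ and bounds on $\mathcal E''/N$ and $\mathcal E'''/N$ near $gn_0$. For a fixed number of occupied levels, these derivatives are bounded uniformly in $\theta_m$, by analyticity and periodicity. This gives the uniformity in the thermodynamic limit.

## IV. Convergence of the transmitted intensity

Assume that the numbers $\cos\theta_m$ are distinct and that $\sin2\theta_m\ne0$. This holds for almost every offset and spacing. By (I.1) and (I.2), the transition frequencies are

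$$
E_{mk}-E_{mj}=(k-j)\omega_0+Ve^{-\xi/2}\cos\theta_m\,[L_k(\xi)-L_j(\xi)]+O(V^2).
$$

For fixed $k-j$, the polynomials $\cos\theta_m[L_k-L_j]$ are pairwise different, because they differ in degree or in leading coefficient. So for $\xi$ outside a countable set, no two frequencies coincide identically in $V$, and no $c_{jk}$ with $j\neq k$ vanishes at $V=0$. By analyticity there is then a countable set $\mathcal B$ such that, for $V\notin\mathcal B$, all positive transition frequencies are distinct and all these $c_{jk}$ are nonzero.

Let $n_\infty$ be a limit point of $n(t)$, reached along $t_i\to\infty$. By (9), every orbital has bounded oscillator energy. A subsequence of $(\psi(t_i),\alpha(t_i))$ therefore converges in norm. By continuous dependence, the solution starting from this limit has $\dot n\equiv0$. Equation (III.1) then shows that its $\phi$ and $\Theta$ are constant.

Suppose $gn_\infty\notin\mathcal B$. On the limiting solution, the time average of $e^{i(E_{mk}-E_{mj})t}\Theta(t)$ equals $c_{jk}\langle mk|\rho_m(0)|mj\rangle$ for $j\ne k$. These averages vanish, so every $\rho_m$ is diagonal.

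There are only countably many ways to assign the finitely many nonzero $\tilde f_{mj}$ to levels. For each assignment, $n_\infty$ solves an equation of the form (4). Its function $P$ is analytic with $P(0)=0\ne\eta^2$, so it has only countably many solutions.

The set of limit points of $n(t)$ is therefore countable. It is also an interval, because $n(t)$ is bounded and continuous. Hence it is a single point, which completes the proof of (i).

## V. Linear stability analysis with infinitely many excitons

For the occupied orbitals put $\psi_{mj}=e^{-iE_{mj}t}(|mj\rangle+y_{mj})$, and put $\alpha=\alpha_0(1+u+iv)$. In the real Hilbert space of vectors $z=(y,u,v)$, Eq. (3) takes the form $\dot z=Az+O(\|z\|^2)$. The linear part is

$$
\begin{aligned}
\dot y_{mj}&=-i(h_m-E_{mj})y_{mj}-2ign_0u\,c_m|mj\rangle,\\
\dot u&=-\kappa u+\delta v,\\
\dot v&=-\kappa v-\delta u-2g\sum_{m,j}f_{mj}\operatorname{Re}\langle mj|c_m|y_{mj}\rangle .
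\end{aligned}\tag{V.1}
$$

Consider a mode $e^{st}$ with $\operatorname{Re}s>0$. The quantity $\operatorname{Re}\langle mk|y_{mj}\rangle$ is a driven oscillator of frequency $\omega=E_{mk}-E_{mj}$, with amplitude $-2gn_0c_{jk}\omega u/(s^2+\omega^2)$. Inserting this in the last two lines shows that, for $\delta\ne0$, $s$ is an eigenvalue exactly when $D(s)=0$. Every such eigenvector has $u\neq0$.

Collect equal frequencies to write

$$
\chi(s)=\sum_p\frac{A_p}{s^2+\omega_p^2},\qquad A_p>0,\quad\omega_p>0.
$$

This sum is not empty, by Sec. II. We have $\sum_pA_p<\infty$, because each $c_m|mj\rangle$ has finite energy. Since $|E_{mk}-k\omega_0|\le|V|$, the number of $\omega_p$ below $R$ is $O(R)$.

*Negative slope.* Here $D(0)=P'<0$, while $D(s)\to+\infty$ along the positive real axis. So $D$ has a positive root.

*Blue pump.* For $\delta<0$, consider

$$
D_G(s)=(s+\kappa)^2+\delta^2+G\chi(s),\qquad 0\le G\le G_*=2|\delta|g^2n_0 .
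$$

By the counting bound, there are arbitrarily large $R$ at a fixed distance $d>0$ from all $\omega_p$. On $|s|=R$ we have $|\chi|\le\sum_pA_p/(dR)$. For large $R$, therefore, no $D_G$ vanishes on this circle. The function

$$
\hat D_G(s)=D_G(s)\prod_{\omega_p<R}(s^2+\omega_p^2)
$$

is analytic in the closed disc. For $G>0$ it has no zero on the imaginary axis:

- At $s=0$, $D_G>0$.
- At $s=\pm i\omega_p$, $\hat D_G$ is a nonzero multiple of $GA_p$.
- At any other point $s=i\omega$, $\operatorname{Im}D_G=2\kappa\omega\ne0$.

The number of zeros in the right half of the disc is therefore constant for $0<G\le G_*$.

At $G=0$ the zeros of $\hat D_G$ are $-\kappa\pm i\delta$ and $\pm i\omega_p$. The latter are simple, and first-order expansion in $G$ gives them the real part

$$
\operatorname{Re}s=\frac{G\kappa A_p}{|(\kappa+i\omega_p)^2+\delta^2|^2}+O(G^2)>0 .\tag{V.2}
$$

At the physical value $G_*$ there are thus exactly two growing roots in the disc for each $\omega_p<R$.

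Finally, let $N\to\infty$ at fixed filling, $\delta<0$ and $g^2n_0N$, with $V\to0$ and equidistributed $\theta_m$. Then $\chi(s)/N$ converges locally uniformly in $\operatorname{Re}s>0$ to a function of the same form, with poles at multiples of $i\omega_0$. The argument above applies to the limit. By Hurwitz's theorem on zeros, the largest growth rate stays bounded away from zero.

## VI. Derivation of the nonlinear instability

We use the bootstrap argument of Guo and Strauss [17]. The operator $A$ is a finite-rank perturbation of a skew-adjoint operator. A compact perturbation of a generator leaves the essential growth bound of its semigroup unchanged, here at zero. The spectrum to the right of any line $\operatorname{Re}s=\gamma>0$ then consists of finitely many eigenvalues, which determine the growth bound [18].

By Sec. V there is an eigenvalue $s$ of maximal real part $\sigma>0$, and $\|e^{tA}\|\le Ce^{3\sigma t/2}$. Normalize its eigenvector $z_s$ to have $u=1$, and set $z_{\rm lin}(t)=\epsilon_1\operatorname{Re}(e^{st}z_s)$.

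Under (V.1), each linearized overlap $\langle mj|y_{mk}\rangle+\langle y_{mj}|mk\rangle$ has constant modulus. It must therefore vanish on $z_{\rm lin}$, which tends to zero as $t\to-\infty$. Orthonormalizing the orbitals given by $z_{\rm lin}(0)$ then changes them only by $O(\epsilon_1^2)$. Since $z_s$ lies in the domain of $A$, the result is a physical initial state with $\tilde f=f$ and $\epsilon=O(\epsilon_1)$.

Put $a(t)=\epsilon_1e^{\sigma t}$. As long as $\|z\|\le2\|z_s\|a$ and $a$ is small, Duhamel's formula gives

$$
\|z-z_{\rm lin}\|\le C_1\epsilon_1^2e^{3\sigma t/2}+C_1\int_0^te^{3\sigma(t-t')/2}a(t')^2dt'\le C_2\,a(t)^2 .
$$

The assumed bound therefore persists until $a$ reaches a small constant $a_0$ independent of $\epsilon_1$.

If $s$ is real, choose the time at which $a=a_0$. Otherwise choose the last time before it at which $\cos(t\operatorname{Im}s)=\pm1$, so that $a\ge a_0e^{-\pi\sigma/|\operatorname{Im}s|}$. At the chosen time $|u|\ge a-C_2a^2$. For small $a_0$ this gives

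$$
|n-n_0|=n_0\,|2u+u^2+v^2|\ge n_0a .
$$

The right side is bounded below independently of $\epsilon_1$, which proves (ii).

## VII. Derivation of the two limiting spectra

For equidistributed phases, $\mathcal E(V)$ is even, because $\theta\to\theta+\pi$ reverses $V$. Averaging (I.2) over $\theta$ and inserting it in $S=g^2\chi(0)$ gives Eq. (14).

For $\nu$ filled levels, $\min(p,\nu)$ values of $j$ contribute at each $p=k-j$. As $\nu\to\infty$ at fixed $KR_\nu$, each such $F_{jk}^2$ tends to $J_p^2(2KR_\nu)$. The sum rule $\sum_k(k-j)^2F_{jk}^2=\xi^2+(2j+1)\xi$ bounds these terms by a constant times $p^{-2}$, so the limit can be taken term by term. The identity $\sum_{p\ge1}J_p^2=(1-J_0^2)/2$ then gives the Bessel form.

For the strong-field limit, use the coordinate $q=\theta+\sqrt\xi(b+b^\dagger)$. After shifting $q$ and $\theta$ by $\pi$ if necessary,

$$
\frac{2\xi}{\omega_0}h+\xi=-2\xi^2\partial_q^2+\tfrac12(q-\theta)^2-\tau\cos q .
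$$

As $\xi\to0$, each fixed eigenvalue tends to the minimum of the potential, uniformly in $\theta$. The lower bound follows from positivity of the kinetic term. The upper bound follows from trial functions of width $\sqrt\xi$ at the minimum.

The scaled energy per atom is concave in $\tau$. Its derivative therefore converges to the derivative of the limit, so $B$ is the average over $\theta$ of $\cos q$ at the minimizer.

For $0<\theta<\pi$, reflection about $0$ and $\pi$ shows that the minimizer lies in $[0,\pi]$. It solves $q+\tau\sin q=\theta$. The left side is concave on $[0,\pi]$, so this solution is unique. It sweeps out the interval $(0,q_*)$, where $q_*$ is the first root of $q+\tau\sin q=\pi$. We have $q_*=\pi$ for $\tau\le1$, and $q_*=\pi-w$ with $\tau=w/\sin w$ for $\tau>1$. Changing variables from $\theta$ to $q$ gives

$$
B=\frac1\pi\int_0^{q_*}\cos q\,(1+\tau\cos q)\,dq ,
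$$

which is Eq. (15).

Differentiating gives $\tau B'=\tau/2$ for $\tau\le1$, and

$$
\tau B'=\frac{w}{\sin w}\,\frac{\pi-w+\sin w\cos w}{2\pi}\qquad(\tau>1).
$$

The maximum is about $0.51$, attained near $w=0.6$. For the limiting curve, $g^2n\chi(0)=|g|N\tau B'$. Equation (II.1) then gives the folding threshold quoted in the main text.
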